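# Third-order difference equations solvable by second-order ones: a proof by plane geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bou KaedBey, van Hoeij and Tsui classified the third-order linear difference operators over $\mathbb C(x)$ that have a nonzero solution expressible through second-order equations. We give a short proof of their theorem that uses no Galois theory, algebraic groups, representation theory or machine computation. The main observation concerns a semilinear transformation of the projective plane: the existence of a periodic point, line or smooth conic descends through extensions of transcendence degree one.

## 1. Introduction

### The theorem

Let $C$ be an algebraically closed field of characteristic zero, $F=C(x)$, and $\phi(f)(x)=f(x+1)$. Let $D=F[\Phi,\Phi^{-1}]$, with $\Phi f=\phi(f)\Phi$. A $D$-module is thus an $F$-vector space with a $\phi$-semilinear bijection $\Phi$.

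The *order* of an operator $L\in D$ is $\dim_F D/DL$. Operators $L,L'$ are *gauge equivalent* if $D/DL\cong D/DL'$. The *minimal operator* of a vector is a generator of its annihilator in $D$. The symmetric product $L\circledS L'$ is the minimal operator of $1\otimes1\in D/DL\otimes_F D/DL'$, and $L^{\circledS2}=L\circledS L$.

Let $\mathcal S$ be the ring of sequences $\mathbb N\to C$, two sequences being identified if they eventually agree. It contains $F$, and the shift $(\phi s)(n)=s(n+1)$ makes it a $D$-module. For $q\ge1$, the *interlacing with zeros* $I_qs$ takes the value $s(n)$ at $qn$ and vanishes elsewhere.

The ring $\mathcal E$ of *2-expressible sequences* is the smallest $F$-subalgebra of $\mathcal S$ that

- contains the solutions of all operators of order 2,
- is stable under $\phi^{\pm1}$ and all $I_q$, and
- contains $t$ whenever it contains $\phi t-t$.

**Theorem** (Bou KaedBey, van Hoeij and Tsui [1, Theorem 7.1]). *Let $M$ be a $D$-module of dimension 3 that has a nonzero $D$-homomorphism to $\mathcal E$. Then at least one of the following holds.*

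*(a) $M$ is reducible.*

*(b) $M\cong D/D(\Phi^3+f)$ for some $f\in F^\times$. Equivalently, $M$ is induced from a one-dimensional $F[\Phi^3,\Phi^{-3}]$-module.*

*(c) $M\cong S^2N\otimes P$ for $D$-modules $N$ and $P$ of dimensions 2 and 1.*

*Consequently, an operator of order 3 with a nonzero solution in $\mathcal E$ factors nontrivially, or is gauge equivalent to some $\Phi^3+f$, or is gauge equivalent to some $L_2^{\circledS2}\circledS L_1$ with $L_i$ of order $i$.*

### Previous work

The theorem is the difference analogue of a theorem of Singer [13]. To my knowledge, the only existing proof is that of [1], on which the algorithmic papers [2, 3] rely. That proof has four parts.

1. Picard–Vessiot theory [12] and the methods of Hendriks and Singer [6] show that the Galois group is Eulerian.
2. A theory of induction and restriction, with analogues of theorems of Clifford and Mackey, gives case (b).
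3. The Galois correspondence, the structure theory of Liouvillian solutions [6], and Singer's description of the Eulerian subgroups of $\mathrm{SL}_3$ [13] give an invariant conic in the remaining case.
4. A case analysis and a Gröbner basis computation turn the conic into case (c).

The authors of [1], following van der Put, expect that adapting the representation-theoretic methods of [9, 10] would simplify this proof. That route would still rest on difference Galois theory.

### What is new

We prove the full theorem without attaching any group to $M$. We regard $\Phi$ as a transformation of the projective plane $\mathbb P(M)$. If $M$ is irreducible, a 2-expressible solution produces a periodic point once finitely many variables are adjoined to $F$ (Lemma 1). The property "some point, line or smooth conic is periodic" survives the removal of each variable (Lemma 2), and so holds over $F$ (Lemma 3). An eigenvector then gives (b), or four fixed points give (c).

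The same argument proves a version of the theorem that allows nonlinear equations (Section 5).

Some ingredients have earlier sources. Chains of extensions of transcendence degree at most one appear in the decomposable extensions of K. Nishioka and S. Nishioka; see [11]. The link between invariant conics and symmetric squares goes back to Fano and is used in [13, 7, 1]. The ramification argument in Lemma 3 is standard; compare [12, Chapter 1]. No result of these works is assumed below.

### Tools

Beyond basic algebra, we use four textbook facts about curves. In the first two, the ground field is algebraically closed of characteristic zero.

- **(Bézout)** An irreducible projective curve meets a hypersurface not containing it in a finite nonempty set [5, §I.7].
- **(Hesse)** The singular points and flexes of an irreducible projective plane curve of degree at least 3 together form a finite nonempty set. This set is the intersection of the curve with its Hessian [8, Chapter 9].
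- **(Riemann–Hurwitz)** A finite extension of $C(x)$ that is unramified outside $x=\infty$ is trivial. Indeed, its degree $\delta$ and genus $g$ satisfy $-2\le 2g-2\le-2\delta+(\delta-1)$ [5, §IV.2].
- **(Tsen)** Every conic over $C(x)$ has a rational point [4, §6.2].

## 2. Adjoining Riccati variables

A semilinear bijection of a finite-dimensional vector space is *triangular* if it preserves a complete flag. This property passes to stable subspaces, quotients, extensions and tensor products. It is also preserved by taking powers of the map and by extending scalars.

A *Riccati field of step* $m\ge1$ is a rational function field $K=F(u_1,\dots,u_r)$, with $r\ge0$, together with an automorphism $\sigma$ of the form
$$
\sigma|_F=\phi^m,\qquad \sigma(u_i)=\frac{a_iu_i+b_i}{c_iu_i+d_i},\qquad
\begin{pmatrix}a_i&b_i\\c_i&d_i\end{pmatrix}\in \mathrm{GL}_2(F).
$$
The $u_i$ are indeterminates, not sequences.

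Call a finite-dimensional $F$-subspace $W\subset\mathcal S$ *tame* if, for some Riccati field $(K,\sigma)$ of some step $m$, we have $\phi^mW=W$ and $\sigma\otimes\phi^m$ is triangular on $K\otimes_FW$.

One Riccati field can always serve for two tame spaces. To obtain it, replace the two automorphisms by powers with the same step, and take the disjoint union of the two sets of variables.

**Lemma 1.** *Every finite-dimensional $D$-submodule $M$ of $\mathcal E$ is tame.*

*Proof.* We check that the union of all tame spaces has the properties defining $\mathcal E$.

*Ring operations.* The space $F$ is tame. If $W$ and $W'$ are tame, so are $W+W'$ and the span $WW'$ of their products, since these are quotients of $W\oplus W'$ and $W\otimes_F W'$.

*Order 2.* Let $\phi^2s=a\,\phi s+bs$, with $a\in F$ and $b\in F^\times$. The space $W=Fs+F\phi s$ satisfies $\phi W=W$, so it is tame if $\dim W\le1$. If $\dim W=2$, take $K=F(u)$ of step 1 with $\sigma(u)=b/u-a$. Then
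$$
(\sigma\otimes\phi)(u\otimes s+1\otimes\phi s)=\frac bu\,(u\otimes s+1\otimes\phi s),
$$
which gives a stable flag.

*Shifts and interlacing.* Let $W$ be tame by means of $(K,\sigma)$, of step $m$. Let $\theta$ be $\phi^{\pm1}$ or $I_q$. Then $\theta$ is additive and injective, and
$$
\theta(fs)=\alpha(f)\,\theta(s)\quad(f\in F),\qquad \theta\phi^m=\phi^{m'}\theta .
$$
Here $\alpha$ is the substitution $x\mapsto x\pm1$ and $m'=m$ in the first case, while $\alpha$ is $x\mapsto x/q$ and $m'=qm$ in the second. Extend $\alpha$ to $K$ by fixing the $u_i$. Then $(K,\alpha\sigma\alpha^{-1})$ is a Riccati field of step $m'$. The bijection $\alpha\otimes\theta$ carries a stable flag of $K\otimes W$ to a flag of $K\otimes\theta W$ stable under $\alpha\sigma\alpha^{-1}\otimes\phi^{m'}$. So $\theta W$ is tame.

*Summation.* Suppose that $\phi t-t$ lies in a tame space $W$, with $\phi^mW=W$. By the above, $W'=W+\phi W+\dots+\phi^{m-1}W$ is tame. Both $W'$ and $W'+Ft$ are $\phi$-stable, and their quotient has dimension at most 1. So $W'+Ft$ is tame.

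Thus every element of $\mathcal E$ lies in a tame space. Applying this to a basis of $M$, we see that $M$ is a stable subspace of a tame space. Hence $M$ is tame. ∎

## 3. Removing the variables

Let $\sigma$ be an automorphism of a field $k$ of characteristic zero, let $A\in\mathrm{GL}_3(k)$, and put $\Psi(v)=A\sigma(v)$. Then $\Psi$ acts on the projective plane.

A *figure* is a point, a line or a smooth conic of this plane. Points and lines have coordinates $z\in\mathbb P^2$. Conics, written as symmetric matrices, have coordinates $z\in\mathbb P^5$. The map $\Psi$ acts on the three kinds of coordinates by
$$
z\mapsto A\,\sigma(z),\qquad z\mapsto A^{-\mathsf T}\sigma(z),\qquad z\mapsto A^{-\mathsf T}\sigma(z)A^{-1}.
$$
A figure is *defined over* a field if the ratios of its coordinates lie in that field. It is *periodic* if some $\Psi^n$ with $n\ge1$ fixes it. In coordinates, periodicity therefore reads
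$$
z=B\,\tau(z)\quad\text{in }\mathbb P^d,\qquad \tau=\sigma^n,\quad d\in\{2,5\}. \tag{1}
$$
Here $B$ is an invertible matrix, defined over any $\sigma$-stable field over which $A$ is defined.

**Lemma 2.** *Let $k\subset k'$ be algebraically closed fields of characteristic zero with $\operatorname{trdeg}(k'/k)\le1$. Let $\sigma$ be an automorphism of $k'$ with $\sigma k=k$, and let $A\in\mathrm{GL}_3(k)$. If $\Psi$ has a periodic figure over $k'$, then it has one over $k$.*

*Proof.* Let $z\in\mathbb P^d(k')$ be the given figure, satisfying (1). We may assume that it is not defined over $k$. Let $Z\subset\mathbb P^d(k)$ be the variety cut out by all forms over $k$ that vanish at $z$. It is irreducible with function field $k(z)$, so it is a curve.

The bijection $h\mapsto h^\tau\circ B^{-1}$ of forms over $k$, where $h^\tau$ means that $\tau$ is applied to the coefficients, permutes the forms vanishing at $z$ by (1). Hence $\Psi^nZ=Z$.

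*Suppose that $z$ is a point.* Then $Z$ is an irreducible plane curve. If its degree is 1 or 2, it is itself a periodic figure. Otherwise, $\Psi^n$ permutes the finite nonempty set of its singular points and flexes (Hesse). Each of these points is then periodic.

*Suppose that $z$ is a line.* Apply the previous case to the dual plane, that is, to $A^{-\mathsf T}$. A periodic point, line or smooth conic of the dual plane is dual to a periodic line, point or smooth conic of the original plane.

*Suppose that $z$ is a smooth conic.* Since $\det z\ne0$, the curve $Z\subset\mathbb P^5$ does not lie in the hypersurface $\det=0$ of singular conics. It meets this hypersurface in a finite nonempty set (Bézout), which $\Psi^n$ permutes. So some singular conic over $k$ is periodic. The kernel of its matrix is a periodic point or line. ∎

**Lemma 3.** *Let $\sigma$ be an automorphism of the algebraic closure $\overline F$ extending $\phi^m$, with $m\ge1$, and let $A\in\mathrm{GL}_3(F)$. Then every periodic figure over $\overline F$ is defined over $F$.*

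*Proof.* Let $E=F(z)$ be the finite extension generated by the ratios of the coordinates of the figure. The matrix $B$ in (1) has entries in $F$, so
$$
\tau E=F(\tau z)=F(B^{-1}z)=E.
$$
As $\tau(x)=x+mn$, the set of points of $C$ over which $E/F$ ramifies is invariant under translation by $mn$. This set is finite, so it is empty. By Riemann–Hurwitz, $E=F$. ∎

## 4. Proof of the theorem

Assume that $M$ is irreducible. Then the given homomorphism embeds $M$ in $\mathcal E$.

### Step 1. There is a periodic point or an invariant smooth conic over $F$

By Lemma 1 there is a Riccati field $K=F(u_1,\dots,u_r)$, of some step $m$, such that $\Psi=\sigma\otimes\Phi^m$ fixes a point of the plane $\mathbb P(K\otimes M)$. In an $F$-basis of $M$, we have $\Psi(v)=A\sigma(v)$ with $A\in\mathrm{GL}_3(F)$.

Extend $\sigma$ to $\overline K$. It preserves each field in the chain
$$
\overline F\subset\overline{F(u_1)}\subset\dots\subset\overline{F(u_1,\dots,u_r)}=\overline K .
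$$
Applying Lemma 2 down the chain, and then Lemma 3, gives a periodic figure $X$ defined over $F$. Since $\Psi=\Phi^m$ on $M$, the figure $X$ is periodic under $\Phi$.

Now extend $\phi$ to $\overline F$, and hence $\Phi$ to $\overline F\otimes M$. If $X$ is a line or a conic and $\Phi X\ne X$, then a power of $\Phi$ permutes the finite nonempty set $X\cap\Phi X$. Its points are periodic, and by Lemma 3 they are defined over $F$. A line with $\Phi X=X$ is impossible, because $M$ is irreducible.

So over $F$ there is either a $\Phi$-periodic point, or a smooth conic $X$ with $\Phi X=X$.

### Step 2. A periodic point gives (b)

Let $\Phi^nv_0=hv_0$ with $0\neq v_0\in M$ and $h\in F^\times$, and put $v_i=\Phi^iv_0$. By irreducibility, $v_0,v_1,v_2$ is a basis of $M$. Its image $v_1,v_2,v_3$ is then also a basis, so
$$
v_3=a_0v_0+a_1v_1+a_2v_2\qquad\text{with } a_0\ne0 .
$$
Put
$$
U=h^{-1}\Phi^n,\qquad T=a_0^{-1}\Phi^3 .
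$$
Then $Uv_i=c_iv_i$ with $c_i=\phi^i(h)/h$, and in particular $c_0=1$. Both $UT$ and $TU$ are $F^\times$-multiples of $\Phi^{n+3}$, and both send $v_0$ to a vector whose $v_0$-coordinate is 1. Hence $UT=TU$.

It follows that $T$ acts $C$-linearly on $V=\{w\in M: Uw=w\}$, which contains $v_0$. We have $\dim_CV\le3$. Indeed, the $i$th coordinate $y$ of an element of $V$ satisfies $c_i\phi^n(y)=y$. The ratio of two nonzero solutions of this equation is a periodic rational function, hence a constant.

So $T$ has an eigenvector $w\in V$, which means that $\Phi^3w=\lambda a_0w$ for some $\lambda\in C^\times$. The map
$$
D/D(\Phi^3-\lambda a_0)\longrightarrow M,\qquad 1\longmapsto w,
$$
is surjective by irreducibility, and bijective by dimension. This is (b).

### Step 3. An invariant smooth conic gives (c)

By Tsen's theorem, the nondegenerate quadratic form defining $X$ is isotropic. It therefore splits off a hyperbolic plane, and in suitable coordinates it is a multiple of $y_1^2-4y_0y_2$.

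Let $N=Fe_1\oplus Fe_2$. Identify the vector space $M$ with $S^2N$ by
$$
(y_0,y_1,y_2)\longmapsto y_0e_1^2+y_1e_1e_2+y_2e_2^2 .
$$
The $F$-points of $X$ are now the classes $[\ell^2]$ with $0\ne\ell\in N$. The tangent to $X$ at $[\ell^2]$ is $\mathbb P(\ell N)$.

The map $\Phi$ sends $[e_1^2]$, $[e_2^2]$, $[(e_1+e_2)^2]$ to three distinct points $[\ell_1^2]$, $[\ell_2^2]$, $[\ell_3^2]$ of $X$. Rescale $\ell_1$ and $\ell_2$ so that $\ell_3=\ell_1+\ell_2$. Make $N$ a $D$-module by setting $\Phi_Ne_i=\ell_i$.

The map $G=\Phi\circ(S^2\Phi_N)^{-1}$ is $F$-linear, preserves $X$, and fixes the three points $[\ell_i^2]$. So it also fixes $[\ell_1\ell_2]$, the intersection of the tangents at the first two. Thus $G$ is diagonal in the basis $\ell_1^2,\ell_1\ell_2,\ell_2^2$, and it has the further eigenvector $\ell_1^2+2\ell_1\ell_2+\ell_2^2$. Hence $G$ is a scalar $b\in F^\times$, that is,
$$
\Phi=b\cdot S^2\Phi_N .
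$$
This is (c), with $P=Fp$ and $\Phi p=bp$.

### Step 4. The statement for operators

Let $L$ have order 3 and a nonzero solution $s\in\mathcal E$. Apply the above to $M=D/DL$ and the homomorphism $1\mapsto s$.

If $M$ is reducible, then $L$ factors nontrivially, since every left ideal of $D$ is principal. In case (b), $L$ is gauge equivalent to $\Phi^3+f$ by definition.

In case (c) with $M$ irreducible, let $L_2$ and $L_1$ be the minimal operators of $e_1$ and $p$. The order of $L_2$ is 2, since otherwise $e_1^2\otimes p$ would span a submodule. The vector $e_1^2\otimes p$ generates $M$, and its minimal operator is $L_2^{\circledS2}\circledS L_1$. So this operator is gauge equivalent to $L$. ∎

## 5. A nonlinear version

In Step 1, the fractional linear form of the $\sigma(u_i)$ played no role. The proof therefore also gives the following statement.

**Proposition.** *Let $(K,\sigma)$ be a field with an automorphism, extending $(F,\phi)$. Suppose that there are fields $F=F_0\subset\dots\subset F_r=K$ with $\sigma F_i=F_i$ and $\operatorname{trdeg}(F_i/F_{i-1})\le1$. If $L\in D$ has order 3 and has a nonzero solution in $K$, then $M=D/DL$ satisfies (a), (b) or (c).*

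*Proof.* Assume that $M$ is irreducible. The solution defines a nonzero $K$-linear map $K\otimes M\to K$ that intertwines $\sigma\otimes\Phi$ with $\sigma$. Its kernel is a fixed line of the plane $\mathbb P(K\otimes M)$. Run Step 1 with this figure and the chain $\overline{F_0}\subset\dots\subset\overline{F_r}$, and then apply Step 2 or Step 3. ∎

In particular, no new case arises in a difference field built by successively adjoining solutions of first-order algebraic difference equations, whether linear or not.
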